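\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Jc}{{\mathcal J}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Qr}{{\rm Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\qtr}{\operatorname{qtr}}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

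\title{\Large\bf The Nagata--Higman theorem and generators of matrix invariants
for the general linear and queer supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find analogues of the Nagata--Higman theorem for the invariants of several
matrices under the supergroups $\GL(m|n)$ and $\Qr(n)$. For $m\geqslant n$, the
indecomposable invariants of $\GL(m|n)$ are described, up to a nilpotent ideal, by the
polynomial identities of the queer matrix algebra $M_n(E)$. Those of $\Qr(n)$
are described by the identities of the supermatrix algebras $M_{p,q}$ with $p+q=n$.
This determines the growth rates of the minimal generating sets. We also show
that a single identity of degree $n^2+2n$ defines $M_n(E)$ up to a nilpotent ideal
and an exponentially small relative error in the codimensions.
\end{abstract}

\section{Introduction}
\label{sec:int}

The conjugation invariants of $m\times m$ complex matrices $X_1,X_2,\dots$ are generated
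by the traces of their products. Procesi \cite{p:it} and Razmyslov \cite{r:ti} used the
Schur--Weyl duality to find out which traces are redundant. If $f$ is a noncommutative
polynomial without constant term and $Z$ is an additional matrix, then
\begin{equation}\label{class}
\tr f(X_1,X_2,\dots)Z
\end{equation}
is a polynomial in traces of lower degree if and only if $f=0$ follows
from the identity $x^m=0$. The {\em Nagata--Higman theorem} states that this identity
forces all sufficiently long products to vanish. Hence the invariants are generated in
degrees bounded in terms of $m$ alone; see \cite{df:pi} for an account and
\cite{g:ir} for a recent bound.

The super versions of the duality \cite{br:hy}, \cite{s:ta} lead to two further theories.
Let $E$ be the Grassmann algebra. The supergroup $\GL(m|n)$ acts on the algebra
$M_{m,n}$ of even supermatrices over $E$, and the queer supergroup $\Qr(n)$ acts on the full matrix
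algebra $M_n(E)$. The invariants are generated by supertraces and by queer
traces, respectively \cite{b:ti}, \cite{b:it}, \cite{s:ac}.
However, there is no longer any bound on the degrees of generators. The same
phenomenon is familiar for the centers of universal enveloping algebras. For
instance, the center for the queer Lie superalgebra $\mathfrak q_n$, in which a basis of quantum immanants was
constructed by Kashuba and Molev \cite{km:uc}, is not finitely generated for $n\geqslant2$.

Our goal is to find what takes the place of the Nagata--Higman theorem.
Denote by $\Jc_{m|n}$ and $\Jc^{\Qr}_n$ the ideals of those polynomials $f$ for
which the supertrace and the queer trace versions of \eqref{class} are decomposable. We write
$\Id(C)$ for the ideal of polynomial identities of an algebra $C$.
The answer interchanges the two families: for $m\geqslant n$ and a suitable
exponent $L$ we have
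\begin{align}
\Id\big(M_n(E)\big)^L&\subseteq \Jc_{m|n}\subseteq\Id\big(M_n(E)\big),
\label{nhgl}\\[0.3em]
\Id(A_n)^L&\subseteq \Jc^{\Qr}_n\subseteq\Id(A_n),\qquad\text{where}\quad
A_n=\bigoplus_{p+q=n}M_{p,q};
\label{nhq}
\end{align}
see Corollary~\ref{cor:gl} and Theorem~\ref{thm:q}. The classical theorem is
the case $n=0$ of \eqref{nhgl}.

We also count the generators. Let $g_r(m|n)$ and $g^{\Qr}_r(n)$ be the
numbers of multilinear invariants of $r$ matrices in a minimal
multihomogeneous generating set. For $m\geqslant n\geqslant1$ we prove that
\begin{equation}\label{rates}
\lim_{r\to\infty}g_r(m|n)^{1/r}=2n^2\qquad\text{and}\qquad
\lim_{r\to\infty}g^{\Qr}_r(n)^{1/r}=n^2.
\end{equation}
In particular, the first rate does not depend on $m$. For $\GL(n|n)$ and $\Qr(n)$ we
get the asymptotic equalities
\begin{equation}\label{asym}
g_r(n|n)\sim c_{r-1}\big(M_n(E)\big)\qquad\text{and}\qquad
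g^{\Qr}_r(n)\sim c_{r-1}(A_n),
\end{equation}
with exponentially small relative errors, where $c_r$ denotes the $r$-th codimension.
For a fixed number $d\geqslant2$ of matrices, the number of generators of degree at most $r$
has the order $r^{(d-1)n^2+1}$ for both $\GL(m|n)$ and $\Qr(n)$ (Theorem~\ref{thm:fin}).

The proofs have a consequence which does not involve traces. By a theorem of
Giambruno and Zaicev \cite{gz:as}, the Amitsur--Levitzki identity of degree $2n$
has asymptotically the same codimensions as $M_n(\CC)$.
Benanti and Sviridova \cite{bs:aa} obtained a counterpart for $M_n(E)$ by using
Amitsur's Capelli-type polynomials, whose degree has the order $n^4$. We show that one identity of degree
$n^2+2n$ is enough (Corollary~\ref{cor:one}). For $n=1$ and $n=2$ this is the least
degree of any identity of $M_n(E)$; see \cite{kr:pi} and \cite{v:pi}.

The trace identities we start from are those of Razmyslov \cite{r:tc} and Berele \cite{b:ti}.
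The right inclusions in \eqref{nhgl} and \eqref{nhq} are elementary, because each of the
two traces vanishes on matrices of the other type. The content of our results lies in the opposite
bounds. To prove them, we evaluate the trace-free part of an identity on idempotents.
By the Murnaghan--Nakayama rule, each idempotent removes one principal hook from the
Young diagram which labels the identity (Lemma~\ref{lem:hook}).
Kemer's representability theorem \cite{k:ii} and the exponent formula of \cite{gz:ec}
then apply, following the strategy of \cite{gz:as} and \cite{bs:aa}.
The queer case is reduced to that of $\GL(n|n)$ by tensoring with $E$.
This method gives no value for $L$; see Remark~\ref{rem:open}.

\section{Trace identities and long cycles}
\label{sec:ti}

All algebras are associative algebras over $\CC$, not necessarily unital.
Let $\Fc$ be the free nonunital algebra on $x_1,x_2,\dots$, and let $P_r\subset\Fc$ be
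the space of multilinear polynomials in $x_1,\dots,x_r$. A {\em T-ideal} is an ideal of $\Fc$ stable under
all endomorphisms. It is generated, as a T-ideal, by its multilinear elements.
The {\em codimensions} of a T-ideal $I$ are the numbers
$c_r(I)=\dim P_r/(P_r\cap I)$, and we set $c_r(C)=c_r(\Id(C))$.
We say that $C$ {\em satisfies} $I$ if $I\subseteq\Id(C)$.

Let $E=E_0\oplus E_1$ be the unital Grassmann algebra on countably many generators.
The algebra $M_{m,n}\subseteq M_{m+n}(E)$ consists of the block matrices whose diagonal blocks,
of sizes $m$ and $n$, have entries in $E_0$, while the other entries lie in $E_1$.
The supertrace $\str$ is the trace of the first diagonal block minus the trace of the second.
The {\em queer trace} $\qtr X$ of $X\in M_n(E)$ is the odd component of $\tr X$.
Both functions vanish on commutators. They are nondegenerate: if $\str YZ=0$
for all $Z$, then $Y=0$, and the same holds for $\qtr$. This is seen by taking for $Z$ a matrix unit,
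multiplied, where necessary, by a Grassmann generator not occurring in $Y$.

Let $\Tc$ be the nonunital algebra of functions of $X_1,X_2,\ldots\in M_{m,n}$ generated by the
supertraces of nonempty words. It is graded by the degrees in the $X_i$, and the elements of
$\Tc^2$ are called {\em decomposable}. We define $\Jc_{m|n}$ as the set of all $f\in\Fc$
such that $\str(fZ)$ is decomposable, where $Z$ is a variable not occurring in $f$.
Substitutions preserve $\Tc^2$, including those of the form $Z\mapsto X_iZ$ and $Z\mapsto ZX_i$.
Hence $\Jc_{m|n}$ is a T-ideal. The T-ideal $\Jc^{\Qr}_n$ is defined in the same way from
$M_n(E)$ and $\qtr$. The numbers $g_r$ of the Introduction are the dimensions of the
multilinear components of $\Tc/\Tc^2$. By the cyclic property of the traces,
\begin{equation}\label{gc}
g_r(m|n)=c_{r-1}(\Jc_{m|n})\qquad\text{and}\qquad g^{\Qr}_r(n)=c_{r-1}(\Jc^{\Qr}_n),
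\qquad r\geqslant2.
\end{equation}

We will use the embedding
\[
\iota:M_n(E)\to M_{n,n},\qquad
a+\alpha\mapsto\begin{pmatrix}a&\alpha\\ \alpha&a\end{pmatrix},
\]
where $a$ and $\alpha$ have even and odd entries, respectively.

\begin{prop}\label{prop:easy}
We have $\Jc_{m|n}\subseteq\Id(M_n(E))$ for $m\geqslant n$, and $\Jc^{\Qr}_n\subseteq\Id(A_n)$.
\end{prop}

\begin{proof}
Let $f\in\Jc_{m|n}$ be multilinear. Then $\str(fZ)$ is a linear combination of multilinear
products of at least two supertraces, and each product has a factor without $Z$.
Take all $X_i$ in the subalgebra $\iota(M_n(E))\subset M_{n,n}\subseteq M_{m,n}$.
The supertrace is zero on this subalgebra, so that $\str(fZ)=0$ for all $Z\in M_{m,n}$.
Therefore $f$ vanishes on it. The second inclusion is proved in the same way, since $\qtr$
is zero on the subalgebras $M_{p,q}\subset M_n(E)$.
\end{proof}

\begin{prop}\label{prop:dual}
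If an algebra $C$ satisfies $\Jc^{\Qr}_n$, then $C\ot E$ satisfies $\Jc_{n|n}$.
In particular, $\Jc_{n|n}\subseteq\Jc^{\Qr}_n$.
\end{prop}

\begin{proof}
Let $f\in\Jc_{n|n}\cap P_{r-1}$. For a tuple $a=(a_1,\dots,a_{r-1})$ of zeros and ones, define
$f^a\in P_{r-1}$ by
\[
f(x_1\ot\eta_1,\dots,x_{r-1}\ot\eta_{r-1})=f^a\ot\eta_1\cdots\eta_{r-1}
\qquad\text{for all}\quad\eta_i\in E_{a_i}.
\]
We have to show that $f^a\in\Jc^{\Qr}_n$. Choose $a_r\in\{0,1\}$ so that $a_1+\dots+a_r$ is odd.
Given $X_1,\dots,X_r\in M_n(E)$, take distinct Grassmann generators $\theta_1,\dots,\theta_r$
which do not occur in them. For $\beta\in E_1$ set
\[
\Theta(\beta)=\sqrt{-1}\begin{pmatrix}0&\beta\\ -\beta&0\end{pmatrix}\in M_{n,n},
\]
with scalar blocks. This matrix commutes with $\iota(X)$ for every $X\in M_n(E)$, and
\[
\Theta(\beta)\Theta(\beta')=\beta\beta',\qquad \str\iota(X)=0,\qquad
\str\iota(X)\Theta(\beta)=-2\sqrt{-1}\,(\qtr X)\,\beta.
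\]
Substitute the matrices $\iota(X_i)\Theta(\theta_i)^{a_i}$ into a multilinear relation which
expresses $\str(fX_r)$ as a decomposable element. The left hand side becomes
\[
-2\sqrt{-1}\,\qtr\big(f^a(X_1,\dots,X_{r-1})X_r\big)\,\theta_1^{a_1}\cdots\theta_r^{a_r}.
\]
The right hand side becomes a linear combination of products of at least two queer traces,
with coefficients independent of the $X_i$, multiplied by the same monomial in the $\theta_i$.
By the choice of the $\theta_i$, this monomial can be cancelled. Thus $f^a\in\Jc^{\Qr}_n$.
The last claim is the case $a=0$.
\end{proof}

Now let $\la$ be a partition of $r$. We write $\chi^\la$ for the corresponding irreducible
character of the symmetric group $\Sym_r$, extended linearly to the group algebra. Denote by
$\Mc_\la$ the space of matrix coefficients of this representation. It consists of the functions
$\si\mapsto\chi^\la(a\si)$ with $a\in\CC\Sym_r$, and it is stable under left and right translations.

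The {\em Durfee size} of $\la$ is the number of its diagonal boxes, and the {\em principal hook lengths}
$h_1>h_2>\cdots$ are the hook lengths of these boxes.
A permutation of a finite set will be called {\em long} if it has just one cycle.
For $r\geqslant2$ and a function $\vp$ on $\Sym_r$ set
\begin{equation}\label{fphi}
f_\vp=\sum_{\si\ \text{long}}\vp(\si)\,x_{\si(r)}x_{\si^2(r)}\cdots x_{\si^{r-1}(r)}\in P_{r-1}.
\end{equation}
We let $T_\la$ be the T-ideal generated by all $f_\vp$ with $\vp\in\Mc_\la$. Clearly, $T_\la\ne0$.

For $\si\in\Sym_r$ denote by $\str_\si$ the product of the supertraces
$\str X_iX_{\si(i)}X_{\si^2(i)}\cdots$ over the cycles of $\si$. By \cite{r:tc} and \cite{b:ti},
if $\la_{m+1}\geqslant n+1$, then
\[
\sum_{\si\in\Sym_r}\vp(\si)\str_\si=0\quad\text{on}\quad M_{m,n}\qquad\text{for all}\quad\vp\in\Mc_\la.
\]
The terms for which $\si$ is not long are decomposable, and so
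\begin{equation}\label{tinj}
T_\la\subseteq\Jc_{m|n}\qquad\text{if}\quad\la_{m+1}\geqslant n+1.
\end{equation}
Together with Proposition~\ref{prop:easy} this shows that $T_\la\subseteq\Id(M_n(E))$ for every $\la$
of Durfee size $n+1$. We will abbreviate $T_\la$ to $T_n$ when $\la$ is the square with side $n+1$.

\begin{example}\label{ex:two}
The representation $(2,2)$ of $\Sym_4$ factors through the two-dimensional representation of $\Sym_3$.
The three pairs of mutually inverse $4$-cycles map to the three transpositions, and the only
linear relation between their matrices is that the sum is zero. Hence some $\vp\in\Mc_{(2,2)}$
equals $1$ on $(1234)^{\pm1}$, equals $-1$ on $(1243)^{\pm1}$, and vanishes on the third pair. For this function,
$f_\vp=[[x_1,x_2],x_3]$. This polynomial generates $\Id(E)$ by \cite{kr:pi}. Thus
$T_1=\Jc_{1|1}=\Id(E)$.
\end{example}

\section{Idempotents and principal hooks}
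\label{sec:id}

It will be convenient to treat all $r$ indices in \eqref{fphi} on an equal footing. Given an
algebra $C$, let $C^\sharp$ be obtained by adjoining a unit. Its dual space $C^*$ is a bimodule with
$(a\xi b)(x)=\xi(bxa)$. Consider the algebra $D=C^\sharp\oplus C^*$ in which the product of two elements of
$C^*$ is zero. The functional $\tau(a+\xi)=\xi(1)$ on $D$ vanishes on commutators, and $\tau(\xi a)=\xi(a)$.
For a long permutation $\si$ of a set $K$ and a family $(X_i)_{i\in K}$ in $D$, set
\[
\tau_\si(X)=\tau\big(X_iX_{\si(i)}\cdots X_{\si^{|K|-1}(i)}\big),
\]
which does not depend on $i\in K$.

Suppose that $C$ satisfies $T_\la$, where $|\la|=r\geqslant2$. If one of the elements $X_1,\dots,X_r$
belongs to $C^*$ and the others belong to $C$, then
\begin{equation}\label{cyc}
\sum_{\si\ \text{long}}\vp(\si)\,\tau_\si(X)=0,\qquad\vp\in\Mc_\la.
\end{equation}
Indeed, if $X_r\in C^*$, then the sum is the value of $X_r$ on $f_\vp(X_1,\dots,X_{r-1})$.
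The general case follows because $\Mc_\la$ is stable under conjugation.

Let $s\geqslant0$ be less than the Durfee size of $\la$, and let $\mu$ be the diagram obtained by
deleting the first $s$ rows and the first $s$ columns of $\la$. Put $l=|\mu|\geqslant 1$.
Take pairwise orthogonal idempotents $e_1,\dots,e_s\in C$ and set
\[
e_0=e_{s+1}=1-e_1-\dots-e_s\in C^\sharp.
\]

\begin{lemma}\label{lem:hook}
Let $Y_1,\dots,Y_{l-1}\in e_0De_0$ and $v_j\in e_jDe_{j+1}$ for $j=0,\dots,s$. Suppose that
one of these $l+s$ elements belongs to $C^*$ and the others belong to $C$. Set $Y_l=v_0v_1\cdots v_s$.
Then
\[
\sum_{\pi\in\Sym_l,\ \pi\ \text{\rm long}}\psi(\pi)\,\tau_\pi(Y)=0\qquad\text{for all}\quad\psi\in\Mc_\mu.
\]
\end{lemma}

\begin{proof}
Split $\{1,\dots,r\}$ into the set $K_0=\{1,\dots,l\}$ and sets $K_1,\dots,K_s$ of sizes $h_1,\dots,h_s$.
Mark an element $u_j\in K_j$ for each $j$, taking $u_0=l$. Define
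\[
X_{u_j}=v_j,\qquad X_i=Y_i\quad\text{for}\quad i\in K_0\setminus\{u_0\},\qquad
X_i=e_j\quad\text{for}\quad i\in K_j\setminus\{u_j\},\ j\geqslant1.
\]
Then $X_i\in e_jD$ for all $i\in K_j$. Since the idempotents are orthogonal, $\tau_\si(X)$ is zero unless
$\si$ maps $K_j\setminus\{u_j\}$ into $K_j$ and maps $u_j$ into $K_{j+1}$ for every $j$, where $K_{s+1}=K_0$.
This condition means that
\[
\si=\pi_0\pi_1\cdots\pi_s\,\gamma,\qquad \gamma=(u_0,u_1,\dots,u_s),
\]
where $\pi_j$ is a permutation of $K_j$. Such a permutation $\si$ is long if and only if every $\pi_j$ is long.
Indeed, a cycle of $\pi_j$ which avoids $u_j$ is also a cycle of $\si$. On the other hand, if all
$\pi_j$ are long, then after $u_j$ the permutation $\si$ runs through all of $K_{j+1}$ and arrives at $u_{j+1}$.
In that case the idempotents are absorbed by the $v_j$, so that $\tau_\si(X)=\tau_{\pi_0}(Y)$.

Write $\psi(\pi)=\chi^\mu(a\pi)$ with $a\in\CC\Sym_l$, and apply \eqref{cyc} to the function
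$\vp(\si)=\chi^\la(a\si\gamma^{-1})$. The only rim hook of length $h_1$ in $\la$ is the entire rim.
Its removal has the same effect as deleting the first row and the first column, and the
new diagram has the principal hook lengths $h_2,h_3,\dots$. Therefore, $s$ applications of the
Murnaghan--Nakayama rule give
\[
\vp(\pi_0\pi_1\cdots\pi_s\gamma)=\chi^\la(a\pi_0\,\pi_1\cdots\pi_s)=\pm\chi^\mu(a\pi_0)=\pm\psi(\pi_0),
\]
where the sign depends only on $\la$ and $s$. The summation over the long permutations
$\pi_1,\dots,\pi_s$ contributes the nonzero factor $(h_1-1)!\cdots(h_s-1)!$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:chain}
Suppose that $C$ satisfies $T_\la$, where $\la$ has Durfee size $n+1$. Then
\[
\ve_0\,C\,\ve_1\,C\cdots C\,\ve_n=0
\]
for any pairwise orthogonal idempotents $\ve_0,\dots,\ve_n\in C$. For $n=0$ this means that $\ve_0=0$.
\end{prop}

\begin{proof}
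Use Lemma~\ref{lem:hook} with $s=n$ and $e_j=\ve_j$ for $j=1,\dots,n$. Here $\mu$ is a hook,
so that $\psi=\chi^\mu$ takes the same value $\pm1$ on all long permutations. Take
\[
Y_1=\dots=Y_{l-1}=\ve_0,\qquad v_j\in\ve_jC\ve_{j+1}\quad\text{for}\quad j<n,\qquad v_n=\ve_n\xi\ve_0,
\]
where $\xi\in C^*$. Every term $\tau_\pi(Y)$ equals $\xi(\ve_0v_0\cdots v_{n-1})$.
Hence this number is zero for all $\xi$.
\end{proof}

For the square diagram we can also describe the case where the largest permitted
number of idempotents is attained by matrix units.

\begin{prop}\label{prop:split}
Suppose that $C$ satisfies $T_n$ with $n\geqslant1$ and contains a system of matrix units $e_{ij}$,
$1\leqslant i,j\leqslant n$. Then the idempotent $e=e_{11}+\dots+e_{nn}$ is central in $C$, the algebra
$e_{nn}Ce_{nn}$ satisfies $[[x_1,x_2],x_3]=0$, and $eC$ satisfies all identities of $M_n(E)$.
\end{prop}

\begin{proof}
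Use Lemma~\ref{lem:hook} with $s=n-1$ and $e_j=e_{jj}$ for $j=1,\dots,n-1$. Now $\mu=(2,2)$ and $e_0=e_{nn}+(1-e)$.
Any $w\in e_{nn}Ce_{nn}$ can serve as $Y_4$. This is clear for $n=1$, while for $n\geqslant 2$ we write
\[
w=(we_{n1})\,e_{12}\cdots e_{n-1,n}.
\]
Taking for $\psi$ a conjugate of the function in Example~\ref{ex:two}, we get
\[
\tau\big([[w,Y_1],Y_2]\,e_0\xi e_0\big)=0\qquad\text{for}\quad Y_1,Y_2\in e_0Ce_0,\quad\xi\in C^*.
\]
Since $\xi$ is arbitrary,
\begin{equation}\label{triple}
[[w,Y_1],Y_2]=0\qquad\text{for}\quad w\in e_{nn}Ce_{nn},\quad Y_1,Y_2\in e_0Ce_0.
\end{equation}
This proves the claim about $e_{nn}Ce_{nn}$. If $y$ belongs to $e_{nn}C(1-e)$ or to $(1-e)Ce_{nn}$, then
$[[e_{nn},y],e_{nn}]=-y$, and so $y=0$ by \eqref{triple}. Multiplying by matrix units we obtain
$eC(1-e)=(1-e)Ce=0$, which means that $e$ is central.

Finally, $eC\cong M_n(R)$ with $R=e_{nn}Ce_{nn}$, and $R$ satisfies $\Id(E)$ by \cite{kr:pi}.
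An identity of $M_n(E)$, written out entry by entry, is a system of identities of $E$. Therefore it holds in $M_n(R)$.
\end{proof}

\section{The Nagata--Higman theorems}
\label{sec:nh}

We begin with the facts about T-ideals which will be needed; see \cite{gz:pi} for proofs.
The {\em Grassmann envelope} of a superalgebra $B$ is the algebra
$G(B)=(B_0\ot E_0)\oplus(B_1\ot E_1)$. By Kemer's theorem \cite{k:ii}, every nonzero T-ideal has the form
$\Id(G(B))$ for a finite-dimensional superalgebra $B$. We can write
\[
B=B^{(1)}\oplus\dots\oplus B^{(k)}\oplus J,
\]
where $J$ is the radical and the other summands, called the {\em components}, are simple
superalgebras which annihilate each other. Each component is either a matrix superalgebra $M(p|q)$ or the
superalgebra $Q(p)=M_p(\CC)\oplus M_p(\CC)\,c$, where $c$ is odd, commutes with the matrices, and $c^2=1$.
Their envelopes are $M_{p,q}$ and $M_p(E)$. We define their {\em ranks} to be $p+q$ and $p$, respectively.

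A sequence of distinct components is called {\em linked} if
$B^{(i_1)}JB^{(i_2)}J\cdots JB^{(i_s)}\ne0$. A single component is always linked.
Let $\delta(B)$ be the largest total dimension of a linked sequence. By the theorem of Giambruno and
Zaicev \cite{gz:ec}, if $B$ is not nilpotent, then
\begin{equation}\label{gz}
a\,r^{u}\,\delta(B)^r\leqslant c_r\big(G(B)\big)\leqslant b\,r^{t}\,\delta(B)^r
\end{equation}
for some constants $a,b>0$ and $u,t$. If $B$ is nilpotent, then the codimensions are eventually zero.
In particular, the codimensions of $M_n(E)$ and $M_n(\CC)$ have the exponential rates $2n^2$ and $n^2$.

\begin{lemma}\label{lem:rank}
Suppose that $G(B)$ satisfies $T_\la$, where $\la$ has Durfee size $n+1$. Then the total rank of any linked
sequence of components of $B$ does not exceed $n$.
\end{lemma}

\begin{proof}
A component of rank $p$ contains homogeneous matrix units $e_{ij}$ with $1\leqslant i,j\leqslant p$,
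and its identity element equals
\[
\sum_{i=1}^p e_{i1}\,e_{11}\,e_{12}\,e_{22}\cdots e_{p-1,p}\,e_{pp}\,e_{pi}.
\]
Insert these expressions into a nonzero product from a linked sequence of total rank $\rho$, and expand
into homogeneous parts. We obtain pairwise orthogonal even idempotents $\ve_1,\dots,\ve_\rho$ and homogeneous
elements $b_i\in B$ such that $\ve_1b_1\ve_2\cdots b_{\rho-1}\ve_\rho\ne0$. By tensoring the odd $b_i$
with distinct Grassmann generators, and the remaining factors with $1$, we get a nonzero product of the same form in $G(B)$.
Hence $\rho\leqslant n$ by Proposition~\ref{prop:chain}.
\end{proof}

\subsection{General linear supergroups}
\label{subsec:gl}

The following theorem applies to an arbitrary Young diagram.

\begin{thm}\label{thm:main}
Let $\la$ be a partition with $|\la|\geqslant2$ and of Durfee size $n+1$. Let $I$ be a T-ideal such that
$T_\la\subseteq I\subseteq\Id(M_n(E))$. Then $I$ contains a power of $\Id(M_n(E))$, and
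\[
\lim_{r\to\infty}c_r(I)^{1/r}=2n^2.
\]
Moreover, if $\la$ is a square and $n\geqslant2$, then for some constant $t$ we have
\begin{equation}\label{errgl}
c_r(I)=c_r\big(M_n(E)\big)+O\big(r^t(2n^2-4n+4)^r\big).
\end{equation}
\end{thm}

\begin{proof}
Write $I=\Id(G(B))$. By Lemma~\ref{lem:rank}, each component of $B$ has rank at most $n$, so that its
envelope embeds into $M_n(E)$. Hence all values on $G(B)$ of the polynomials in $\Id(M_n(E))$ belong to the
nilpotent ideal $G(J)$. This proves the first claim.

A component of rank $p$ has dimension at most $2p^2$. Therefore $\delta(B)\leqslant2n^2$ by Lemma~\ref{lem:rank}.
Since $c_r(I)\geqslant c_r(M_n(E))$, the value of the limit follows from \eqref{gz}.

Now let $\la$ be a square. A component isomorphic to $Q(n)$ contains a system of even $n\times n$ matrix units
whose diagonal sum is its identity element $e$. By Proposition~\ref{prop:split}, applied to $G(B)$, the element
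$e$ is central in $B$, and $G(eB)$ satisfies $\Id(M_n(E))$. Splitting off all such summands $eB$, we get a
direct sum of superalgebras $B=B'\oplus B''$, where $G(B')$ satisfies $\Id(M_n(E))$ and $B''$ has no
component $Q(n)$. Thus $\Id(M_n(E))\cap\Id(G(B''))\subseteq I$, and so
\begin{equation}\label{squeeze}
0\leqslant c_r(I)-c_r\big(M_n(E)\big)\leqslant c_r\big(G(B'')\big).
\end{equation}
A single component of $B''$ has dimension at most $\max\{n^2,2(n-1)^2\}$. A linked sequence of two or more
components has total dimension at most $2(n-1)^2+2$, by Lemma~\ref{lem:rank}. None of these numbers exceeds
$2n^2-4n+4$, so that \eqref{errgl} follows from \eqref{gz}.
\end{proof}

\begin{cor}\label{cor:gl}
Let $m\geqslant n\geqslant0$ and $m\geqslant1$. Then \eqref{nhgl} holds for some $L$, and
$g_r(m|n)^{1/r}$ tends to $2n^2$. Furthermore, $g_r(1|1)=c_{r-1}(E)$, while for $n\geqslant2$
\[
g_r(n|n)=c_{r-1}\big(M_n(E)\big)+O\big(r^t(2n^2-4n+4)^r\big).
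\]
\end{cor}

\begin{proof}
Let $\la$ be the rectangle with $m+1$ rows and $n+1$ columns. Its Durfee size is $n+1$. By \eqref{tinj} and
Proposition~\ref{prop:easy}, the theorem applies to $I=\Jc_{m|n}$. It remains to use \eqref{gc} and Example~\ref{ex:two}.
\end{proof}

The generators of $T_n$ can be written down without any reference to representations. Put $r=(n+1)^2$.
For vectors $a_1,\dots,a_r$ and $b_1,\dots,b_r$ in $\CC^{n+1}$ consider the polynomial
\begin{equation}\label{detid}
\sum_{\si\ \text{long}}\det\big[a_1\ot b_{\si(1)},\dots,a_r\ot b_{\si(r)}\big]\,
x_{\si(r)}x_{\si^2(r)}\cdots x_{\si^{r-1}(r)},
\end{equation}
where the determinant is that of $r$ vectors in $\CC^{n+1}\ot\CC^{n+1}$.

\begin{cor}\label{cor:one}
Let $n\geqslant1$. The polynomials \eqref{detid} are identities of $M_n(E)$, and they generate $T_n$. This T-ideal is also
generated by a single multilinear polynomial of degree $n^2+2n$. It contains a power of
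$\Id(M_n(E))$, and its codimensions are asymptotically equal to those of $M_n(E)$.
\end{cor}

\begin{proof}
For fixed vectors $a_i$, the function $\det[a_1\ot b_1,\dots,a_r\ot b_r]$ is an
${\rm SL}_{n+1}$-invariant multilinear form in the $b_i$. By the Schur--Weyl duality, such forms afford the
irreducible representation of $\Sym_r$ associated with the square $\la$. Hence the determinant in \eqref{detid},
as a function of $\si$, belongs to $\Mc_\la$. The span of these functions is nonzero and stable under left and right
translations, and so it equals $\Mc_\la$. Thus the polynomials \eqref{detid} generate $T_n$.
Their span is a submodule of the regular $\Sym_{r-1}$-module $P_{r-1}$, and hence it is cyclic.
The other claims follow from Theorem~\ref{thm:main} and Example~\ref{ex:two}. Here we use the lower bound in \eqref{gz}
and the inequality $2n^2-4n+4<2n^2$ for $n\geqslant2$.
\end{proof}

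\subsection{Queer supergroups}
\label{subsec:q}

Tensor products inside a Grassmann envelope will be the graded tensor products of superalgebras, whereas
$G(B)\ot E$ is the ordinary tensor product of algebras. The next lemma is a standard sign calculation.

\begin{lemma}\label{lem:sign}
For any superalgebra $B$, the algebras $G(B\ot Q(1))$ and $G(B)\ot E$ have the same identities.
If $\Lambda$ is a supercommutative superalgebra, then $G(B\ot\Lambda)$ satisfies all identities of $G(B)$.
\end{lemma}

\begin{proof}
Evaluate a multilinear monomial on elements $(b_i\ot z_i)\ot\theta_i$, where $b_i$ and $z_i$ are homogeneous of
parities $\bar b_i$ and $\bar z_i$. Then put the $z_i$ and the $\theta_i$ in the natural order. In the first case we may take
$z_i\in\{1,c\}$, and these elements commute. Up to a sign common to all monomials, each inversion $(i,j)$
contributes $-1$ raised to the power
\[
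(\bar b_i+\bar z_i)(\bar b_j+\bar z_j)+\bar b_i\bar z_j+\bar b_j\bar z_i\equiv\bar b_i\bar b_j+\bar z_i\bar z_j\pmod 2.
\]
These are the signs which occur in $G(B)\ot E$ when the last tensor factors have the parities $\bar z_i$.
In the second case the $z_i$ supercommute. This removes the term $\bar z_i\bar z_j$ and leaves the signs of $G(B)$.
\end{proof}

\begin{thm}\label{thm:q}
For $n\geqslant1$ the inclusions \eqref{nhq} hold for some $L$, and $g^{\Qr}_r(n)^{1/r}$ tends to $n^2$.
Furthermore, $\Jc^{\Qr}_1=\Id(A_1)$, while for $n\geqslant2$ and some constant $t$ we have
\[
g^{\Qr}_r(n)=c_{r-1}(A_n)+O\big(r^t(n^2-2n+2)^r\big).
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:dual} and \eqref{tinj}, the T-ideal $\Jc^{\Qr}_n$ contains $T_n$, and so it is nonzero.
Write $\Jc^{\Qr}_n=\Id(G(B))$ and put $\wt B=B\ot Q(1)$. By Proposition~\ref{prop:dual} and Lemma~\ref{lem:sign},
the algebra $G(\wt B)$ satisfies $T_n$. The radical of $\wt B$ is $J\ot Q(1)$, and its components are obtained from those of $B$
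by the isomorphisms
\[
M(p|q)\ot Q(1)\cong Q(p+q)\qquad\text{and}\qquad Q(p)\ot Q(1)\cong M(p|p).
\]
Assign the {\em weights} $p+q$ and $2p$ to the components $M(p|q)$ and $Q(p)$ of $B$. A linked sequence in $B$ remains
linked in $\wt B$. Therefore, by Lemma~\ref{lem:rank}, its total weight is at most $n$.

In particular, the envelope of each component of $B$ embeds into $A_n$; for $Q(p)$ we use the map $\iota$.
Hence the values of $\Id(A_n)$ on $G(B)$ lie in $G(J)$. Together with Proposition~\ref{prop:easy}, this gives \eqref{nhq}.
The dimension of a component does not exceed the square of its weight, so that $\delta(B)\leqslant n^2$.
Since $A_n$ contains $M_n(\CC)$, the value of the limit follows from \eqref{gc} and \eqref{gz}.

Now suppose that $B$ has a component $M(p|q)$ with $p+q=n$. Let $e$ be its identity element and let $E_{ij}$
be its matrix units, of parity $\bar\imath+\bar\jmath$. The elements
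\[
e_{ij}=(1\ot c)^{\bar\imath}\,(E_{ij}\ot1)\,(1\ot c)^{\bar\jmath}
\]
form a system of even matrix units in $\wt B$ with $e_{ii}=E_{ii}\ot1$. Apply Proposition~\ref{prop:split}
to $G(\wt B)$. It shows that $e$ is central in $B$, and that $G(\Lambda\ot Q(1))$ satisfies
$[[x_1,x_2],x_3]=0$, where $\Lambda=E_{nn}BE_{nn}$. By Lemma~\ref{lem:sign}, the same identity holds in $G(\Lambda)\ot E$.
The algebra $G(\Lambda)$ is unital, and for its elements $y,z$ and distinct Grassmann generators $\theta_1,\theta_2$ we get
\[
0=\big[[y\ot\theta_1,z\ot1],1\ot\theta_2\big]=2\,[y,z]\ot\theta_1\theta_2.
\]
Thus $G(\Lambda)$ is commutative, which means that $\Lambda$ is supercommutative. The superalgebra $eB$ is the graded
tensor product of $M(p|q)$ and its supercentralizer, and the latter is isomorphic to $\Lambda$. Hence $G(eB)$
satisfies $\Id(M_{p,q})$ by Lemma~\ref{lem:sign}.

After splitting off all such summands we have $B=B'\oplus B''$, where $G(B')$ satisfies $\Id(A_n)$ and $B''$
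has no component $M(p|q)$ of weight $n$. As in \eqref{squeeze},
\[
0\leqslant c_r(\Jc^{\Qr}_n)-c_r(A_n)\leqslant c_r\big(G(B'')\big).
\]
A single component of $B''$ has dimension at most $\max\{(n-1)^2,n^2/2\}$, and a longer linked sequence has total
dimension at most $(n-1)^2+1$. These numbers do not exceed $n^2-2n+2$, which gives the required estimate by \eqref{gz}.

Finally, for $n=1$ we have $\qtr[X_1,X_2]X_3=2\,(\qtr X_1)(\qtr X_2)(\qtr X_3)$. Therefore $\Jc^{\Qr}_1$ contains
$[x_1,x_2]$, and this polynomial generates $\Id(A_1)$.
\end{proof}

Relations \eqref{rates} and \eqref{asym} now follow from Corollary~\ref{cor:gl}, Theorem~\ref{thm:q} and
the lower bound in \eqref{gz}.

\section{Generators for a fixed number of matrices}
\label{sec:fin}

We will use three classical properties of $d\geqslant2$ generic complex $k\times k$ matrices; see \cite{df:pi}, \cite{p:it}.
Let $R_k$ be the algebra generated by these matrices, and let $Z_k$ be the unital algebra generated by the traces of words.
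First, $Z_k$ is a finitely generated graded domain of Krull dimension $(d-1)k^2+1$. Second, $Z_kR_k$ is a finitely
generated $Z_k$-module. Third, there is a nonzero homogeneous element $h\in R_k$ such that $Z_kh\subseteq R_k$.
One can take for $h$ a nonzero value on words of the Capelli polynomial with $k^2$ alternating variables.

Let $\nu(r)$ be the number of elements of degree at most $r$ in a minimal homogeneous generating set for the
invariants of $d$ matrices, taken either from $M_{m,n}$ or from $M_n(E)$.

\begin{thm}\label{thm:fin}
Let $d\geqslant2$ and $m\geqslant n\geqslant1$. For each of the supergroups $\GL(m|n)$ and $\Qr(n)$ there are
constants $a,b>0$ such that
\[
a\,r^{(d-1)n^2+1}\leqslant\nu(r)\leqslant b\,r^{(d-1)n^2+1}\qquad\text{for all}\quad r\geqslant1.
\]
\end{thm}

\begin{proof}
Write $\Jc$ for $\Jc_{m|n}$ or $\Jc^{\Qr}_n$. Suppose that a multihomogeneous linear combination of supertraces, or of
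queer traces, of words is decomposable. Its complete linearization is the trace of $fZ$ for some $f\in\Jc$, and
$\Jc\subseteq\Id(M_n(\CC))$ by Proposition~\ref{prop:easy}. Hence the same combination of ordinary traces vanishes on
$M_n(\CC)$. It follows that $\nu(r)$ is at least the dimension of the part of degree at most $r$ of the space $\tr R_n$.
Generic matrices generate the full matrix algebra over the field of rational functions, so that
$\tr(hw)\ne0$ for some word $w$. Since $Z_n\tr(hw)\subseteq\tr R_n$, we get the lower bound.

For the upper bound, note that the trace of $fX_i$ modulo decomposable elements depends only on $f$ modulo $\Jc$.
It is therefore enough to bound the growth of the subalgebra of $\Fc/\Jc$ generated by $x_1,\dots,x_d$.
Write $\Jc=\Id(G(B))$. This subalgebra is generated by $d$ generic even elements of the tensor product of $B$
with the free supercommutative algebra on their coordinates.

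The even part of the sum of the components of $B$ is a direct sum of matrix algebras $M_{k_\alpha}(\CC)$.
Decompose the $i$-th generic element as
\[
\sum_\alpha Y_i^{\alpha}+W_i,
\]
where $Y_i^{\alpha}$ is a generic $k_\alpha\times k_\alpha$ matrix, and $W_i$ collects the terms which lie in $J$ or in the
odd parts of the components. There are finitely many odd coordinates, and $J$ is nilpotent. Hence the number of factors
$W_i$ in a nonzero product is bounded. Every word in the generic elements is thus a sum of products
\begin{equation}\label{prod}
w_0\,W_{i_1}\,w_1\cdots W_{i_j}\,w_j
\end{equation}
with bounded $j$, where each $w_l$ is either empty or a word in the $Y_i^\alpha$ for a single $\alpha$.

Let $S$ be the set of indices $\alpha$ which occur in a nonzero product \eqref{prod}. Specialize this product to a nonzero
element of $G(B)$, and insert matrix units once for each $\alpha\in S$, as in the proof of Lemma~\ref{lem:rank}.
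Since $\Jc$ contains $T_\la$ for some $\la$ of Durfee size $n+1$, Proposition~\ref{prop:chain} implies that
$\sum_{\alpha\in S}k_\alpha\leqslant n$. Consequently, all products \eqref{prod} lie in a finite sum of finitely generated
graded modules over the algebras $\bigotimes_{\alpha\in S}Z_{k_\alpha}$, whose Krull dimensions are
\[
\sum_{\alpha\in S}\big((d-1)k_\alpha^2+1\big)\leqslant(d-1)n^2+1.
\]
This gives the upper bound.
\end{proof}

\begin{remark}\label{rem:open}
We conclude with three questions which the above arguments do not answer.
First, Kemer's theorem is used only as an existence statement, so we obtain no estimate for the exponent $L$.
For $n=0$ the least $L$ in \eqref{nhgl} is the Nagata--Higman index. Kuzmin's conjecture \cite{k:nh} that it equals
$m(m+1)/2$ is not settled here. Second, we do not prove that $n^2+2n$ is the least degree of an identity of $M_n(E)$
for all $n$; cf.\ Samoilov's conjecture \cite{s:al} for the algebras $M_{p,q}$. Third, we do not determine for which
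$n\geqslant2$ the nilpotent ideal $\Id(M_n(E))/T_n$ is zero. Its vanishing for $n=2$ would give a basis of the
polynomial identities of $M_2(E)$.
\end{remark}

\end{document}
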